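\documentclass[twocolumn,floatfix,pra,aps]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Partial decay of persistent currents in two-component condensates: final state and critical velocity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The decay of a persistent current in a miscible two-component condensate is followed analytically, through all its phase slips, within the dissipative Gross-Pitaevskii equations. For a strongly polarized mixture on a one-dimensional ring of any length, we prove that a generic infinitesimal perturbation leaves the majority circulation intact and lowers the minority circulation by exactly the index of the fastest growing spin mode. This holds from a fixed multiple of the spin speed of sound up to $v_*=c_a\sqrt{1-g_{ab}^2/g_ag_b}$, less a relative margin of order $(1-P_z)^3$, where $c_a$ is the majority speed of sound and $P_z$ the polarization. We also prove that in the long-ring limit no metastable state, uniform or not, carries a majority flow faster than $v_*$. Together these results locate the upper boundary of the partially stable region. Partial decay at high polarization is also proved in two- and three-dimensional toroidal traps.
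\end{abstract}

\maketitle

\section{Introduction}

A superfluid in a ring can lose circulation only through phase slips, in which its order parameter vanishes at some point. A binary mixture has two order parameters and two circulations. When its flow becomes unstable, one must therefore ask which component slips, and how many times.

In the experiment of Ref.~\cite{Beattie} the current survived only above a critical polarization, and damped mean-field simulations show a similar threshold~\cite{Yakimenko}. Abad, Sartori, Finazzi, and Recati~\cite{Abad} identified a \emph{partially stable} region above the spin speed of sound, where only the minority current decays. They found it numerically, and explained it by showing that a slower minority component allows a faster linearly stable majority flow. Its upper boundary came from simulations and was regarded as not fixed by a universal criterion.

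Analytical work has concentrated on stationary states and on the yrast spectrum~\cite{Smyrnakis,Anoshkin,WuZaremba,Wu,Yrast}. In particular, Wu \emph{et al.}~\cite{Wu} found the condition for any pair of plane waves to be a local energy minimum. Such a condition does not say which minimum is reached, and the decrease of the energy does not decide this either. The minority component releases an energy proportional to the length of the ring, whereas the barrier against a majority phase slip stays finite. Nor does the condition exclude nonuniform states with a larger current. Even for a single Ginzburg-Landau equation, selection of the final state by the fastest growing mode is mainly supported by numerics~\cite{Kramer,Hernandez}. Connecting orbits were constructed in a restricted setting in Ref.~\cite{EGW}, and the general rule is stated as a hypothesis in Ref.~\cite{Asch}.

Here we solve this selection problem for a strongly polarized mixture. Our main result is that partial decay occurs, with an explicit final state and for every ring length, at velocities that come within a relative distance $O((1-P_z)^3)$ of
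\be
v_*=c_a\sqrt{1-\frac{g_{ab}^2}{g_ag_b}} . \label{vstar}
\ee
Above $v_*$ the majority current on a long ring generically decays. The value $v_*$ is the linear stability limit for a minority at rest, and is implicit in Refs.~\cite{Abad,Wu}. To our knowledge, it has not been shown before that the nonlinear evolution attains this limit, or that no other metastable state exceeds it.

Section~\ref{SecModel} introduces the model and its growth rates. The stability diagram of the ring is stated in Sec.~\ref{SecDiagram}, and its two sides are derived in Secs.~\ref{SecPartial} and~\ref{SecUnstable}. Section~\ref{SecTrap} treats toroidal traps, and Sec.~\ref{SecConcl} gives the conclusions and the limits of the results. General properties of the dissipative equations are collected in the Appendix.

\section{Model and theoretical framework}\label{SecModel}

We consider two components $\sigma=a,b$ of equal mass, with $N_a\ge N_b$ atoms, and set $\hbar=2m=1$. The couplings $g_{aa}\equiv g_a$, $g_{bb}\equiv g_b$ and $g_{ab}$ are positive, and the mixture is miscible, $g_{ab}^2<g_ag_b$. We write
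\be
\alpha=\frac{g_{ab}}{g_a},\quad \beta=\frac{g_b}{g_a},\quad
\eps=\frac{N_b}{N_a}=\frac{1-P_z}{1+P_z}.
\ee
The order parameters obey the dissipative Gross-Pitaevskii (GP) equations
\begin{align}
\partial_t\Psi_\sigma&=-\zeta\,(-\nabla^2+U_\sigma)\Psi_\sigma ,\label{GP}\\
U_\sigma&=V+\sum_\tau g_{\sigma\tau}|\Psi_\tau|^2-\mu_\sigma ,\nonumber
\end{align}
with $\zeta=\zeta_r+i\zeta_i$, $|\zeta|=1$ and $\zeta_r>0$. The real numbers $\mu_\sigma(t)$ are fixed by $\int\Psi_\sigma^*(-\nabla^2+U_\sigma)\Psi_\sigma=0$, so each $N_\sigma$ is conserved. The choice $\zeta=1$ gives imaginary time. The choice $\zeta\propto\gamma+i$ gives real time with damping $\gamma>0$. These are the two dissipative evolutions used in Ref.~\cite{Abad}.

The GP energy decreases along Eq.~(\ref{GP}). Its second variation at a stationary state is
\begin{align}
Q(w)={}&\int\sum_\sigma\left(|\nabla w_\sigma|^2+U_\sigma|w_\sigma|^2\right)\nonumber\\
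&+2\int\sum_{\sigma,\tau}g_{\sigma\tau}\re(\Psi_\sigma^*w_\sigma)\,\re(\Psi_\tau^*w_\tau).\label{Q}
\end{align}
We call $w$ \emph{admissible} if $\re\int\Psi_\sigma^*w_\sigma=0$ for both components. A stationary state is called \emph{metastable} if $Q(w)\ge0$ for all admissible $w$. This includes every local minimum. A statement holds for \emph{generic} initial states if it holds outside a countable union of closed nowhere dense sets in the energy norm. The following is proved in the Appendix by standard methods.

\begin{proposition}\label{Prop}
Every finite-energy solution of Eq.~(\ref{GP}) converges in the energy norm to a stationary state. For generic initial states the limit is metastable.
\end{proposition}

\subsection{Uniform currents on a ring}

Until Sec.~\ref{SecTrap} we work on a ring of length $L$, with $V=0$ and mean densities $n_\sigma=N_\sigma/L$. We choose the unit of length so that $g_an_a=1$, and define
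\begin{align}
a&=\Psi_a/\sqrt{n_a},& X&=|a|^2-1,\nonumber\\
b&=\Psi_b/\sqrt{n_b},& Y&=|b|^2-1 .
\end{align}
Brackets denote the spatial average and $\|f\|^2=\av{|f|^2}$, so $\av X=\av Y=0$. After shifting the $\mu_\sigma$ by constants,
\begin{align}
\partial_ta&=-\zeta[-a''+(X+\alpha\eps Y-\mu_a)a],\label{eqa}\\
\partial_tb&=-\zeta[-b''+(\alpha X+\beta\eps Y-\mu_b)b].\label{eqb}
\end{align}
Up to a constant, the energy per majority atom is
\be
\mathcal E=\av{|a'|^2+\eps|b'|^2+\tfrac12X^2+\alpha\eps XY+\tfrac12\beta\eps^2Y^2}.\label{energy}
\ee

Let $k_1=2\pi/L$. The plane wave $(\kappa_a,\kappa_b)$ is the state $a=e^{iqx}$, $b=e^{ipx}$, up to constant phases, with $q=\kappa_ak_1$ and $p=\kappa_bk_1$. Its velocities are $2q$ and $2p$. Its second variation is positive, apart from the two constant phases, if and only if $k_1^2+2>4q^2$ and
\be
(k_1^2+2-4q^2)(k_1^2+2\beta\eps-4p^2)>4\alpha^2\eps .\label{WuCond}
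\ee
These are Eqs.~(26) and (27) of Ref.~\cite{Wu} in our units.

The single-component speeds of sound are given by $c_\sigma^2=2g_\sigma n_\sigma$. Thus $v_*=2q_*$ with $q_*^2=(1-\alpha^2/\beta)/2$.

\subsection{Growth rates of the Bogoliubov modes}\label{SecBog}

The initial current is the plane wave $(\kappa,\kappa)$, with $q=\kappa k_1>0$ and velocity $v=2q$. We write $a=e^{iqx}(1+u_a)$, $b=e^{iqx}(1+u_b)$ and linearize. Constant perturbations are neutral. The other Fourier modes of $u=(u_a,u_b)$ obey
\begin{align}
\partial_tu&=-\zeta(-u''-2iqu'+2\mathsf G\,\re u),\\
\mathsf G&=\begin{pmatrix}1&\alpha\eps\\ \alpha&\beta\eps\end{pmatrix}.\nonumber
\end{align}
The real eigenvectors of $\mathsf G$ separate the density and spin channels. The density eigenvalue is $M_d\in[1,1+\beta\eps]$, and the spin eigenvalue is
\be
M=(\beta-\alpha^2)\,\eps/M_d=c_s^2/2,\label{M}
\ee
where $c_s$ is the spin speed of sound. The spin eigenvector has a nonzero $b$ entry because $\alpha\ne0$.

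A spin perturbation $\mathcal Ue^{-ikx}+\mathcal V^*e^{ikx}$, with $k>0$, satisfies
\begin{align}
\dot{\mathcal U}&=-\zeta\,[(k^2-2qk+M)\,\mathcal U+M\mathcal V],\nonumber\\
\dot{\mathcal V}&=-\zeta^*[M\mathcal U+(k^2+2qk+M)\mathcal V].\label{UV}
\end{align}
The larger of its two growth rates is
\begin{align}
\Gamma(k)&=-\zeta_r(k^2+M)+\re y,\label{Gamma}\\
y&=\sqrt{z^2+M^2},\quad z=2\zeta_rqk-i\zeta_i(k^2+M),\nonumber
\end{align}
with $\re y>0$. The corresponding eigenvector has $|\mathcal V/\mathcal U|=|y-z|/M$.

In the density channel $M$ is replaced by $M_d$. For $v\le v_*$ the symmetric matrix in Eq.~(\ref{UV}) is then positive, since its determinant is $k^2(k^2+2M_d-4q^2)>0$. Its quadratic form decreases in time, so density modes do not grow.

We denote by $\ell_*$ the positive integer $\ell$ that maximizes $\Gamma(\ell k_1)$, and call the corresponding eigenvector the \emph{fastest mode}. For given $q$ and $L$, a tie between two integers occurs at no more than countably many polarizations. Indeed, $\Gamma(k)$ is analytic in $M$, and the coefficient of $M^2$ at $M=0$ is $\zeta_rq/[k(4\zeta_r^2q^2+\zeta_i^2k^2)]$, which is strictly decreasing in $k$.

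\section{Persistent currents on a ring of arbitrary length}

\subsection{Stability diagram}\label{SecDiagram}

The first theorem describes the partially stable region.

\begin{theorem}\label{Th1}
There are constants $K$ and $C_0$, depending only on $\alpha$, $\beta$ and $\zeta$, with the following property. Let $L$, $\kappa$ and $\eps$ satisfy
\be
Kc_s\le v\le(1-C_0\eps^3)\,v_* ,\label{range}
\ee
and let $\ell_*$ be unique. Let $w=(w_a,w_b)\in H^1$ have a nonzero spectral projection on the fastest mode. Start from $e^{iqx}(1+\delta w_\sigma)$, with each component normalized. Then, for all sufficiently small $\delta>0$:

(i) The majority component never has a phase slip. At all positions and times, $\big||a|-1\big|\le C_0\sqrt{\eps q}<1$.

(ii) The solution converges to the plane wave $(\kappa,\kappa-\ell_*)$.

(iii) The final minority velocity obeys $|v_b|\le C_0c_s^4/v^3$. In imaginary time,
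\be
\Big|\,\ell_*-\kappa\sqrt{1-(c_s/v)^4}\,\Big|<1 .\label{ell}
\ee
\end{theorem}

Since $c_s=O(\sqrt\eps)$, the range~(\ref{range}) exhausts $0<v<v_*$ as $P_z\to1$. It does not depend on $L$, although the minority loses a number of circulation quanta proportional to $L$. The condition on $w$ excludes only a subspace of real codimension two.

The second theorem holds at every polarization. If $\Psi_\sigma$ has no zeros and phase $\theta_\sigma$, its mean velocity is $v_\sigma=2\av{\theta_\sigma'}$.

\begin{theorem}\label{Th2}
Metastable states on a ring have no zeros. Fix the couplings and $n_a,n_b>0$. Along any sequence of metastable states with $L\to\infty$ the mean velocities are bounded, and every limit point satisfies $|v_\sigma|\le c_\sigma$ and
\be
(c_a^2-v_a^2)(c_b^2-v_b^2)\ge\frac{g_{ab}^2}{g_ag_b}\,c_a^2c_b^2 .\label{Landau}
\ee
In particular, $|v_a|\le v_*$.
\end{theorem}

Fix $v>v_*$ and take $L$ large. By Theorem~\ref{Th2} and Proposition~\ref{Prop}, a generic initial state with majority velocity $v$ must lose majority circulation. At high polarization, the upper boundary $v_c$ of the partially stable region on long rings therefore satisfies
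\be
(1-C_0\eps^3)\,v_*\le v_c\le v_* ,\qquad \eps=\frac{1-P_z}{1+P_z}.\label{boundary}
\ee
The damping enters this estimate only through the constant $C_0$.

Table~\ref{Table} compares $v_*-c_s$ with the widths that Abad \emph{et al.} obtained from one-dimensional simulations. Their values come in steps of $0.24$. For $P_z\ge0.6$ the two columns agree to within $0.07$, with no adjustable parameter. At lower polarization the simulated widths are smaller, which is consistent with $v_*$ being an upper bound. We have not evaluated $K$ and $C_0$, so we do not claim that these particular polarizations lie within the range of Theorem~\ref{Th1}.

\begin{table}[h]
\caption{Width of the partially stable region for $g_a=g_b$ and $g_{ab}=0.97g_a$, in units of $c_s$ at $P_z=0$.}\label{Table}
\begin{tabular}{c|cc}
$P_z$ & \quad Table I of Ref.~\cite{Abad} & \quad $v_*-c_s$\\\hline
0.10 & 0.24 & 0.48\\
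0.20 & 0.24 & 0.56\\
0.30 & 0.48 & 0.65\\
0.60 & 0.96 & 0.98\\
0.90 & 1.44 & 1.50\\
0.95 & 1.68 & 1.65
\end{tabular}
\end{table}

\subsection{Partially stable region}\label{SecPartial}

The mechanism behind Theorem~\ref{Th1} is the following. While the perturbation is small, the fastest mode divides the ring into $\ell_*$ identical cells. The minority then loses one quantum per cell, and the energy released in one cell is too small to make the majority slip. Periodic subspaces were used in this way for one component in Ref.~\cite{EGW}. We must also show that a nonperiodic perturbation approaches such a subspace, and that the final state is stable on the whole ring.

In this subsection $k=\ell_*k_1$ and $p=q-k$. The small parameter is
\be
\nu=\sqrt\eps/q .
\ee
The letter $C$ denotes constants that depend only on $\alpha$, $\beta$ and $\zeta$. By Eqs.~(\ref{M}) and (\ref{range}), $\nu\le C/K$, so we may take $\nu$ as small as needed. We also have $M\le C\nu^2q^2$ and, since $q<1$, $\eps\le\nu^2$.

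We first locate the fastest mode.

\begin{lemma}\label{L1}
One has $\Gamma(k)>0$, $|\mathcal V/\mathcal U|\le C\nu^2$, and $|p|\le CM^2/q^3\le C\nu^4q$. The plane wave $(\kappa,\kappa-\ell_*)$ satisfies Eq.~(\ref{WuCond}).
\end{lemma}

\emph{Proof.} Let $\mathcal R=y-z=M^2/(y+z)$. The numbers $y$ and $z$ lie in the same closed quadrant, so $|y+z|^2\ge|y|^2+|z|^2\ge M^2$. Hence $|\mathcal R|\le\min(M,M^2/|z|)$. For any wave number $k'$,
\be
\Gamma(k')=\zeta_r[q^2-(q-k')^2-M]+\re\mathcal R(k').
\ee
The wave number $q$ is allowed on the ring, so $\Gamma(k)\ge\Gamma(q)\ge\zeta_rq^2-2M>0$. The first of these inequalities reads
\be
\zeta_rp^2\le\re[\mathcal R(k)-\mathcal R(q)].\label{pbound}
\ee
The right-hand side is at most $2M$, which gives $|p|\le q/2$.

For $|k'-q|\le q/2$ we have $|z|\ge\zeta_rq^2$, $|y|\ge|z|/2$ and $|dz/dk'|\le5q$. Thus $|\mathcal V/\mathcal U|\le M/|z|\le C\nu^2$, and
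\[
\left|\frac{d\mathcal R}{dk'}\right|=\left|\frac{\mathcal R}{y}\,\frac{dz}{dk'}\right|\le\frac{CM^2}{q^3}.
\]
Inserting this in Eq.~(\ref{pbound}) gives $|p|\le CM^2/q^3$.

It suffices to check Eq.~(\ref{WuCond}) with $k_1$ replaced by zero. We have
\begin{multline*}
(2-4q^2)(2\beta\eps-4p^2)-4\alpha^2\eps\\
\ge8\,[\beta\eps(q_*^2-q^2)-p^2].
\end{multline*}
If $q\le q_*/2$, this is positive because $p^2\le C\eps\nu^6$. If $q>q_*/2$, then $p^2\le C\eps^4$, while Eq.~(\ref{range}) gives $q_*^2-q^2\ge C_0\eps^3q_*^2$. It is again positive once $C_0$ is large. $\square$

Next we follow the perturbation until it reaches a small but fixed amplitude. We call a normalized state \emph{cellular} if it has the following properties.

(A) $ae^{-iqx}$ and $be^{-iqx}$ have period $\Lambda=2\pi/k$.

(B) $\mathcal E\le(1+\eps)q^2$ and $|ae^{-iqx}-1|\le\sqrt{\eps q}$.

(C) In the expansion $b=\sum_jb_je^{i(p+jk)x}$, one has $B_\perp<B_0$, where
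\[
B_0=|b_0|,\quad B_1=|b_1|,\quad B_\perp^2=\sum_{j\ne0,1}|b_j|^2 .
\]
The mode $j=1$ is the initial current, and $j=0$ is the expected final one.

\begin{lemma}\label{L2}
There are times $t_\delta$ such that $|ae^{-iqx}-1|\le\sqrt{\eps q}$ for $t\le t_\delta$. Every sequence $\delta\to0$ has a subsequence along which the state at $t_\delta$ converges in $H^1$ to a cellular state.
\end{lemma}

\emph{Proof.} In this proof norms are $H^1$ norms, $\Gamma=\Gamma(k)$, and the constants $C'$ may depend on $w$ and on all the parameters except $\delta$ and $\eta$. The equations have the form $\partial_tu=\mathcal Lu+\mathcal N(u)$, with $\mathcal N(0)=0$ and
\[
\|\mathcal N(u)-\mathcal N(\tilde u)\|\le C'(\|u\|+\|\tilde u\|)\|u-\tilde u\|
\]
near zero. By Sec.~\ref{SecBog}, $\|e^{t\mathcal L}\|\le C'e^{\Gamma t}$. On the spectral complement of the fastest mode the same bound holds with some $\Gamma'\in(0,\Gamma)$.

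Fix a small $\eta>0$ and define $t_\delta$ by $\delta e^{\Gamma t_\delta}=\eta$. As in the usual nonlinear instability argument~\cite{GuoStrauss}, Duhamel's formula and a continuity argument give, for $t\le t_\delta$,
\begin{align}
\|u(t)\|&\le C'\delta e^{\Gamma t},\nonumber\\
\|u(t)-e^{t\mathcal L}u(0)\|&\le C'\delta^2e^{2\Gamma t}.\label{Duh}
\end{align}
By parabolic smoothing, the states $u(t_\delta)$ are precompact in $H^1$.

The translate $\tilde u(x,t)=u(x+\Lambda,t)$ is also a solution, and $u-\tilde u$ has no Fourier components at $\pm k$. Therefore $D(t)=\|u-\tilde u\|/(\delta e^{\Gamma t})$ satisfies
\[
D(t)\le C'e^{-(\Gamma-\Gamma')t}+C'\int_0^t\delta e^{\Gamma s}D(s)\,ds .
\]
Gronwall's inequality gives $D(t_\delta)\le C'e^{-(\Gamma-\Gamma')t_\delta}\to0$. Every limit point thus satisfies (A).

The initial energy tends to $(1+\eps)q^2$ as $\delta\to0$, and $\|u\|\le C'\eta$ up to $t_\delta$. For small $\eta$ this gives (B) and the bound for $t\le t_\delta$. Finally, Eq.~(\ref{Duh}) shows that a limit point has $B_0=\eta|\mathcal U|+O(\eta^2)$ and $B_\perp=\eta|\mathcal V|+O(\eta^2)$. Here $\mathcal U\ne0$ and $\mathcal V$ are the minority amplitudes of the projection of $w$ on the fastest mode. Lemma~\ref{L1} then gives (C) for small $\eta$. $\square$

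The next lemma covers the nonlinear stage, including the phase slips. Its constants do not depend on how small $B_0$ is initially. For this reason the dependence of $\eta$ on $L$ does not affect the range~(\ref{range}).

\begin{lemma}\label{L3}
A solution that starts from a cellular state satisfies $\big||a|-1\big|\le C\sqrt{\eps q}$ at all times, and converges to the plane wave $(\kappa,\kappa-\ell_*)$.
\end{lemma}

\emph{Proof.} Property (A) is conserved, so averages may be taken over one cell, whose length is $\Lambda\le C/q$.

\emph{Step 1: The majority does not slip.} Since $2q^2\le1-\alpha^2/\beta$, there are $r_0<1$ and $d>0$, depending only on $\alpha$ and $\beta$, such that $\frac12-q^2/r^2\ge2d$ for $r\ge r_0$. As long as $|a|\ge r_0$, write $a=r_ae^{i\theta_a}$, with $\av{\theta_a'}=q$. From $r_a^2\theta_a'^2\ge2q\theta_a'-q^2/r_a^2$ and $1/r_a^2=1-X+X^2/r_a^2$ we get
\[
\av{r_a^2\theta_a'^2}\ge q^2-q^2\av{X^2/r_a^2}.
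\]
Insert this in Eq.~(\ref{energy}), and use $\alpha\eps|XY|\le dX^2+C\eps^2Y^2$ and $\mathcal E\le(1+\eps)q^2$. The result is
\be
\|r_a'\|^2+d\|X\|^2\le\eps\,(q^2-\|b'\|^2)+C\eps^2\|Y\|^2 .\label{key}
\ee
Because $|b|=1$ somewhere in each cell,
\[
\|Y\|^2=\av{|b|^4}-1\le\max|b|^2-1\le2\Lambda\|b'\| .
\]
Equation~(\ref{key}) then implies $\|b'\|^2\le q^2+C\nu^2q\|b'\|$, so that
\be
\|b'\|\le2q,\qquad \max|b|\le C .\label{bbound}
\ee
It follows that $\|r_a'\|^2+\|X\|^2\le C\eps q^2$. Since $r_a=1$ somewhere in each cell and $|r_a-1|\le|X|$,
\be
\max(r_a-1)^2\le2\Lambda\|X\|\,\|r_a'\|\le C\eps q .\label{abound}
\ee
For small $\nu$, $r_a$ therefore never reaches $r_0$, and Eqs.~(\ref{key})--(\ref{abound}) hold at all times.

\emph{Step 2: The minority moves to the mode $j=0$.} Let $\tilde b=b-b_1e^{iqx}$, so that $\|\tilde b\|^2=B_0^2+B_\perp^2=1-B_1^2$. Then
\[
Y=2\,\re(b_1^*e^{-iqx}\tilde b)+|\tilde b|^2-\|\tilde b\|^2 ,
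\]
and Eq.~(\ref{bbound}) gives $\|Y\|\le C\|\tilde b\|$. Also $\|b'\|^2\ge q^2B_1^2$, so $q^2-\|b'\|^2\le q^2\|\tilde b\|^2$. Equation~(\ref{key}) now yields the sharper bound $\|X\|\le C\nu q^2\|\tilde b\|$. The interaction term of Eq.~(\ref{eqb}) therefore satisfies
\be
F\equiv\|(\alpha X+\beta\eps Y)b\|\le C\nu q^2(B_0+B_\perp).\label{F}
\ee

By Lemma~\ref{L1}, $(p+jk)^2-p^2\ge q^2/2$ for all $j\ne0$. Set $\omega(t)=\zeta_r(\mu_b-p^2)$. Projecting Eq.~(\ref{eqb}) on the Fourier modes gives
\begin{align*}
\dot B_0&\ge\omega B_0-F,\\
\dot B_i&\le(\omega-\tfrac12\zeta_rq^2)B_i+F,\qquad i=1,\perp,
\end{align*}
with one-sided derivatives where $B_i=0$. While $B_\perp\le B_0$ we have $F\le C\nu q^2B_0$. Then $B_0$ cannot vanish, and both ratios $s=B_i/B_0$ obey
\be
\dot s\le-\tfrac12\zeta_rq^2s+C\nu q^2(1+s).
\ee
For small $\nu$ the right-hand side is negative at $s=1$, so $B_\perp<B_0$ holds forever. The same inequality gives $\limsup_{t\to\infty}s\le C\nu$ for both ratios.

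\emph{Step 3: The limit is a plane wave.} Consider the stationary limit given by Proposition~\ref{Prop}. The periodic function $h=be^{-ipx}-b_0$ has $\|h\|\le C\nu$ and $\|h'\|\le Cq$. Hence
\[
\max|h|^2\le\|h\|^2+2\Lambda\|h\|\,\|h'\|\le C\nu .
\]
So $b=r_be^{i\theta_b}$ with $|r_b-1|\le C\sqrt\nu$ and $\av{\theta_b'}=p$.

In a stationary state the currents $J_\sigma=r_\sigma^2\theta_\sigma'$ are constant. Since $\av{r_\sigma^{-2}}\ge1$, we have $|J_a|\le q$ and $|J_b|\le|p|$. The amplitudes satisfy
\begin{align*}
-r_a''/r_a+J_a^2/r_a^4+X+\alpha\eps Y&=\mu_a,\\
-r_b''/r_b+J_b^2/r_b^4+\alpha X+\beta\eps Y&=\mu_b .
\end{align*}
Multiply the first equation by $X$ and average, using
\begin{align*}
-\av{Xr_a''/r_a}&=\av{r_a'^2(1+r_a^{-2})},\\
\av{X/r_a^4}&=-\av{X^2(1+r_a^2)/r_a^4}.
\end{align*}
Since $1-2q^2\ge\alpha^2/\beta$ and $r_a$ is close to 1, this gives $\|X\|\le C\eps\|Y\|$. The second equation, multiplied by $Y$, gives in the same way
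\[
\|r_b'\|^2\le3p^2\|Y\|^2+\alpha\|X\|\,\|Y\|\le C\nu^2q^2\|Y\|^2 .
\]
The Poincar\'e inequality on a cell gives $k^2\|Y\|^2\le\|Y'\|^2\le8\|r_b'\|^2$. For small $\nu$ these bounds force $Y=0$, and then $X=0$. The phase gradients are thus the constants $q$ and $p$. $\square$

\emph{Proof of Theorem~\ref{Th1}.} By Lemma~\ref{L1}, the plane wave $(\kappa,\kappa-\ell_*)$ is a nondegenerate local minimum on the whole ring, up to constant phases. It therefore has arbitrarily small open neighborhoods that are forward invariant and contain no other stationary state. Choose one in which $\big||a|-1\big|\le\sqrt{\eps q}$. By Proposition~\ref{Prop}, every solution that enters it converges to the plane wave.

Take $C_0$ larger than 1 and than the constant of Lemma~\ref{L3}, and then $K$ so large that $C_0\sqrt{\eps q}<1$. Suppose that (i) or (ii) fails along a sequence $\delta\to0$. By Lemma~\ref{L2} we may assume that the states at $t_\delta$ converge to a cellular state. By Lemma~\ref{L3} that state enters the chosen neighborhood after a finite time. By continuous dependence on the initial data, the solutions with small $\delta$ follow it uniformly during this time and enter the neighborhood too. They then satisfy (i) and (ii), which is a contradiction.

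The bound in (iii) is that of Lemma~\ref{L1}. For $\zeta=1$, $\Gamma(k')=\sqrt{4q^2k'^2+M^2}-k'^2-M$ increases up to $k'^2=q^2-M^2/(4q^2)=q^2[1-(c_s/v)^4]$ and decreases afterwards. This is the familiar fastest Eckhaus mode~\cite{Kramer}, and it gives Eq.~(\ref{ell}). $\square$

\subsection{Unstable region}\label{SecUnstable}

We now prove Theorem~\ref{Th2}, by showing that a metastable current on a long ring is nearly uniform over most of its length. We return to the fields $\Psi_\sigma=r_\sigma e^{i\theta_\sigma}$. They satisfy $\Psi_\sigma''=U_\sigma\Psi_\sigma$ and carry constant currents $J_\sigma=\mathrm{Im}(\Psi_\sigma^*\Psi_\sigma')$.

If $\Psi_\sigma$ has a zero, then $J_\sigma=0$, and $\Psi_\sigma$ can be taken real. Every imaginary $w_\sigma$ is then admissible, so $-\partial_x^2+U_\sigma\ge0$. Thus $\Psi_\sigma$ is the ground state of this operator, which has no zeros. This proves the first assertion.

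\emph{Step 1: Reduction to the line.} Some constant $w_\sigma$ of modulus one is admissible, with the other component of $w$ zero. Inserting it in Eq.~(\ref{Q}) gives $\mu_\sigma\le3g_\sigma n_\sigma+g_{ab}n_\tau$, where $\tau\ne\sigma$. At a maximum of $r_\sigma$ one has $U_\sigma\le0$, so $g_\sigma r_\sigma^2\le\mu_\sigma$ everywhere. Hence $\Psi_\sigma$, its derivatives and $U_\sigma$ are bounded independently of $L$. By Sturm comparison, so is the change of $\theta_\sigma$ over a unit length, and therefore $v_\sigma$ is bounded. We pass to a subsequence along which $\mu_\sigma$, $J_\sigma$ and $v_\sigma$ converge, and use the same symbols for the limits.

Call a point \emph{good} if $Q(w)\ge0$ for every $w$, admissible or not, supported within a distance $\sqrt L$ of it. Three negative directions with disjoint supports would have an admissible combination, since there are only two constraints. So all points outside at most two arcs of length $4\sqrt L$ are good. Translates centered at good points converge locally, along subsequences, to bounded solutions on the line. These have the limiting $\mu_\sigma$ and $J_\sigma$, and $Q(w)\ge0$ for all $w$ of compact support. We call them \emph{stable solutions}.

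\emph{Step 2: If $J_\sigma=0$, then $v_\sigma=0$.} In this case every stable solution has $-\partial_x^2+U_\sigma\ge0$ on the line, as above. The Dirichlet operator on an interval of any fixed length $R$ is then strictly positive. By compactness, the same holds for large $L$ on all arcs of length $R$ centered at good points. On such an arc no real solution $\re(e^{i\vartheta}\Psi_\sigma)$ vanishes twice, so $\theta_\sigma$ changes by less than $\pi$. The rest of the ring contributes $O(\sqrt L)$ to the total phase. Hence $|v_\sigma|\le2\pi/R$ for every $R$.

If both currents vanish, Eq.~(\ref{Landau}) now follows from miscibility. The remaining argument does not use $N_a\ge N_b$, so we may assume $J_a\ne0$.

\emph{Step 3: Stable solutions have monotone amplitudes.} We use the modulus of the derivative as a test function, a known device for stable solutions of elliptic equations and systems~\cite{SZ,FG}. Let $\chi_R$ be cutoffs equal to one on $[-R,R]$, with $\int\chi_R'^2\to0$. If a nonnegative quadratic form tends to zero on $\chi_Rf$, then by the Cauchy-Schwarz inequality $f$ solves its Euler-Lagrange equation.

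If $J_b=0$, apply this to $-\partial_x^2+U_b$ and $f=|\Psi_b|$, for which the form equals $\int\chi_R'^2|\Psi_b|^2$. Then $r_b$ is a smooth solution, so it is either positive or identically zero. If $J_\sigma\ne0$, then $r_\sigma\ge|J_\sigma|/\sup|\Psi_\sigma'|>0$. Below, terms containing a vanishing $J_\sigma$ are omitted.

For real $f_\sigma$ of compact support, take $w_\sigma=e^{i\theta_\sigma}(f_\sigma+ir_\sigma\phi_\sigma)$ with $\phi_\sigma'=-2J_\sigma f_\sigma/r_\sigma^3$. The constant tails of $\phi_\sigma$ can be cut off with $\chi_R$ at vanishing cost. After an integration by parts, $Q\ge0$ becomes
\begin{align}
\tilde Q(f)={}&\int\sum_\sigma\left[f_\sigma'^2+\left(U_\sigma-\frac{3J_\sigma^2}{r_\sigma^4}\right)f_\sigma^2\right]\nonumber\\
&+2\int\sum_{\sigma,\tau}g_{\sigma\tau}r_\sigma r_\tau f_\sigma f_\tau\ \ge0 .\label{Qt}
\end{align}
Differentiating $r_\sigma''=U_\sigma r_\sigma+J_\sigma^2/r_\sigma^3$ shows that $r'=(r_a',r_b')$ solves the Euler-Lagrange equation of $\tilde Q$. Therefore $\tilde Q(\chi_Rr')=\int\chi_R'^2|r'|^2\to0$.

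Since $g_{ab}>0$, replacing $r'$ by $(|r_a'|,-|r_b'|)$ does not increase $\tilde Q$. This pair is thus also a solution. Each $|r_\sigma'|$ is then a nonnegative supersolution of a scalar Schr\"odinger equation with bounded potential. By the strong maximum principle it is positive everywhere or identically zero. So $r_\sigma$ is monotone.

\emph{Step 4: The limits at $\pm\infty$ coincide.} Let $\rho_\sigma$ be the limit of $r_\sigma^2$ at either end. When $\rho_\sigma>0$,
\be
\sum_\tau g_{\sigma\tau}\rho_\tau+J_\sigma^2/\rho_\sigma^2=\mu_\sigma .\label{const}
\ee
If both densities are positive, Eq.~(\ref{Qt}) with slowly varying $f$ gives
\be
\mathsf S(\rho)=\begin{pmatrix}g_a-2J_a^2/\rho_a^3&g_{ab}\\ g_{ab}&g_b-2J_b^2/\rho_b^3\end{pmatrix}\ge0 .\label{S}
\ee
If $\rho_b=0$, it gives instead $g_{ab}\rho_a\ge\mu_b$ and $g_a\ge2J_a^2/\rho_a^3$. We claim that at most one $\rho$ satisfies these conditions.

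Suppose first that $J_b\ne0$. The matrix $\mathsf S$ is the Jacobian of the left-hand side of Eq.~(\ref{const}). Let $\rho$ and $\rho+\xi$ be two distinct solutions. The function $\xi\cdot\mathsf S(\rho+t\xi)\xi$ is strictly concave in $t$ and nonnegative at $t=0$ and $t=1$. Its integral over $[0,1]$ is then positive, whereas Eq.~(\ref{const}) requires it to vanish.

If $J_b=0$, the conditions give $\rho_b=(\mu_b-g_{ab}\rho_a)_+/g_b$, where the subscript denotes the positive part. Then
\[
g_a\rho_a+\frac{g_{ab}}{g_b}(\mu_b-g_{ab}\rho_a)_++\frac{J_a^2}{\rho_a^2}=\mu_a .
\]
The left-hand side is strictly convex in $\rho_a$, and the stability conditions say that its right derivative is nonnegative. There is at most one such root, which proves the claim.

By Steps 3 and 4, all stable solutions have the same constant densities $\rho$. Hence $r_\sigma^2\to\rho_\sigma$ uniformly on the good points, and averaging over the ring gives $\rho_\sigma=n_\sigma>0$. Averaging $2J_\sigma/r_\sigma^2$, or using Step 2 when $J_\sigma=0$, gives $v_\sigma=2J_\sigma/n_\sigma$. The condition $\mathsf S(n)\ge0$ is then $|v_\sigma|\le c_\sigma$ together with Eq.~(\ref{Landau}). $\square$

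\section{Persistent currents in a toroidal trap}\label{SecTrap}

We now turn to the geometry of Ref.~\cite{Abad}, in which $V\ge0$ is the sum of a harmonic and a Gaussian potential in the plane. The argument applies equally in three dimensions, with harmonic confinement along the axis, and on a ring of fixed length.

Here we normalize $a$ and $b$ to one in $L^2$ and keep $G=g_aN_a$ fixed. The energy norm is given by $\|f\|_{\mathcal H}^2=\int[|\nabla f|^2+(1+V)|f|^2]$. Let $A=f(r)e^{i\kappa\varphi}$ be a stationary current of the majority component alone. We assume that it is Landau stable, meaning that its second variation is positive on admissible perturbations apart from the constant phase.

\begin{theorem}\label{Th3}
For every $D>0$ there are $\eps_0>0$ and $C$ such that the following holds for $\eps<\eps_0$. If initially $\|a-A\|_{\mathcal H}<D\sqrt\eps$ and $\|b\|_{\mathcal H}<D$, then at all times
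\be
\min_\vartheta\|a-e^{i\vartheta}A\|_{\mathcal H}\le C\sqrt\eps .\label{trapped}
\ee
For generic such initial states, $b$ converges to a function with no zeros and constant phase.
\end{theorem}

\emph{Proof.} Up to a constant, the energy per majority atom is
\[
E_1(a)+\eps\|b\|_{\mathcal H}^2+\eps G\int\left(\alpha|a|^2|b|^2+\tfrac12\beta\eps|b|^4\right),
\]
where $E_1$ is the single-component energy. Initially it is at most $E_1(A)+C\eps$. Near $A$, the difference $E_1(a)-E_1(A)$ is bounded below by a positive multiple of the square of the distance in Eq.~(\ref{trapped}). The other terms are nonnegative. By continuity in time, Eq.~(\ref{trapped}) and $\|b\|_{\mathcal H}\le C$ hold forever.

Generically the limit is metastable. There $b$ is an eigenfunction, with eigenvalue $\mu_b$, of
\[
H_b=-\nabla^2+V+\alpha G|a|^2+\beta\eps G|b|^2 .
\]
Let $\phi>0$ be the normalized ground state of $H_b$, and $e_0$ its energy. For some $\vartheta$ the perturbation $w=(0,e^{i\vartheta}\phi)$ is admissible. Then $Q(w)\ge0$ gives
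\[
\mu_b-e_0\le2\beta\eps G\int|b|^2\phi^2\le C\eps .
\]
As a quadratic form on $\mathcal H$, $H_b$ differs by $O(\sqrt\eps)$ from $-\nabla^2+V+\alpha G|A|^2$, whose ground state is simple and isolated. The gap of $H_b$ is therefore bounded below as $\eps\to0$. For small $\eps$ this forces $\mu_b=e_0$, so $b$ is a multiple of $\phi$. $\square$

The initial states in Theorem~\ref{Th3} include those in which both components have circulation $\kappa$. The minority ends with no current at all, while the angular momentum per majority atom remains $\kappa+O(\sqrt\eps)$.

In a fixed trap, partial stability thus extends as $P_z\to1$ to every circulation that is stable for one component. On a ring this includes all $v<c_a$. Comparison with Theorem~\ref{Th2} shows that the limits $P_z\to1$ and $L\to\infty$ do not commute. For $g_a=g_b$ and $g_{ab}=0.97g_a$ one has $v_*\approx0.24\,c_a$, so the two orders of limits differ by a factor of about four.

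\section{Conclusions}\label{SecConcl}

We have proved that the partial decay found numerically in Ref.~\cite{Abad} occurs in the nonlinear dissipative GP dynamics, in imaginary time and for any positive damping. On a one-dimensional ring at high polarization the final state is the plane wave $(\kappa,\kappa-\ell_*)$, in a range of velocities that does not depend on the ring length. On long rings the upper boundary of the partially stable region is $c_a\sqrt{1-g_{ab}^2/g_ag_b}$, up to a relative error of order $(1-P_z)^3$. As an upper bound this velocity holds at every polarization, and for nonuniform states as well.

Some questions remain open. Theorem~\ref{Th1} does not cover the strip $c_s<v<Kc_s$ or nearly balanced mixtures, and its constants have not been evaluated. The allowed size of the initial perturbation depends on $L$, and continuous thermal noise is not included. In two and three dimensions we have proved partial decay in a fixed trap, but not an analogue of Eq.~(\ref{boundary}).

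\appendix

\section{Long-time behavior of the dissipative equations}

We prove Proposition~\ref{Prop} for the ring and for the traps of Sec.~\ref{SecTrap}. Let $H_0=-\nabla^2+V+1$, whose form domain is the energy space $\mathcal H$. The operator $\zeta H_0$ is sectorial and has compact resolvent. The remaining terms of Eq.~(\ref{GP}) define a smooth map from $\mathcal H$ to $L^2$ near the normalized states. The total energy $E$ obeys
\be
\dot E=-2\zeta_r\|\partial_t\Psi\|_{L^2}^2 .\label{diss}
\ee
By the theory of semilinear parabolic equations~\cite{Henry}, solutions are global and depend smoothly on their initial data. Their orbits are precompact, and their limit points are stationary.

For convergence we use the {\L}ojasiewicz-Simon inequality~\cite{Simon} in the constrained form of Ref.~\cite{Rupp}, Theorem 1.4. On a Hilbert space it applies to an analytic energy whose second derivative is Fredholm of index zero, under finitely many analytic constraints with independent differentials and compact second derivatives. These conditions hold here, because the energy and the constraints are polynomials and $\mathcal H$ embeds compactly in $L^2$ and $L^4$. Near a limit point of energy $E_\infty$, the inequality gives
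\[
|E-E_\infty|^{1-\theta}\le C\|\partial_t\Psi\|_{L^2}
\]
for some $\theta\in(0,\frac12]$. With Eq.~(\ref{diss}), this bounds $\|\partial_t\Psi\|_{L^2}$ by a multiple of $-\frac{d}{dt}(E-E_\infty)^\theta$. Once the orbit is close enough to the limit point, its remaining $L^2$ length is therefore small. By precompactness it converges in $\mathcal H$.

Now take a stationary state that is not metastable. Let $\mathcal S$ be the self-adjoint operator of $Q$ on admissible perturbations. The linearized flow is $\dot w=-\zeta\mathcal Sw$. Whenever $Q<0$,
\[
\dot Q=-2\zeta_r\|\mathcal Sw\|_{L^2}^2\le-2\zeta_r\lambda|Q| ,
\]
where $\lambda$ is the smallest modulus of a negative eigenvalue of $\mathcal S$. So some linearized solution grows exponentially. The derivative of the time-one map is compact, and hence has an eigenvalue outside the unit disk.

Let $P_u\ne0$ project on the unstable subspace, and let $W$ be the closed set of states whose orbits stay in a small closed ball around the stationary state. By the center-stable manifold theorem~\cite{BatesJones}, $W$ lies on a Lipschitz graph over the complementary subspace. In a local chart, for $\Psi,\tilde\Psi\in W$,
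\be
\|P_u(\Psi-\tilde\Psi)\|_{\mathcal H}\le C\|(1-P_u)(\Psi-\tilde\Psi)\|_{\mathcal H}.\label{cone}
\ee

The derivative of the time-$n$ map $\Phi_n$ has dense range, because the adjoint linearized equation has the backward uniqueness property~\cite{LM}. The usual proof applies to complex $\zeta$. In reversed time the adjoint equation reads $\dot w=-\zeta^*H_0w+\mathcal B(t)w$, where $\|\mathcal Bw\|_{L^2}\le m(t)\|w\|_{\mathcal H}$ and $m$ is locally square integrable by Eq.~(\ref{diss}). The quotient $\Omega=\|w\|_{\mathcal H}^2/\|w\|_{L^2}^2$ obeys $\dot\Omega\le m^2\Omega/(2\zeta_r)$. Thus $\ln\|w\|_{L^2}$ stays finite on finite time intervals.

If $\Phi_n$ mapped an open set into $W$, the range of its derivative would lie in the cone~(\ref{cone}) and could not be dense. Hence each $\Phi_n^{-1}(W)$ is closed and nowhere dense. Since $\mathcal H$ is separable, the interiors of countably many such balls cover all stationary states that are not metastable. An orbit that converges to one of these states starts in one of the corresponding sets $\Phi_n^{-1}(W)$, of which there are countably many. $\square$

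\end{document}
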